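\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\PP{\mathcal P}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\LL{\mathcal L}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\pmod #1{\ ({\rm mod}\ #1)}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\cond}{cond}

\begin{document}

\title[The number of colors in two addition theorems]{The number of colors in two addition theorems on polynomials of prime variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Settling a conjecture from \cite{ESS}, Khalfalah and Szemer\'edi \cite{KS} showed that $x+y=\psi(z)$ is solvable with distinct $x,y$ of one color whenever the positive integers are finitely colored and the polynomial $\psi$ takes arbitrarily large even values. Li and Pan \cite{LP} then confined $z$ to a set defined by primes. Throughout, $\psi\in\Z[z]$ has degree $k\geq1$ and positive leading coefficient, $b_0\leq W_0$ are coprime positive integers, and
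$$
\Lambda=\{z\in\Z:\,W_0z+b_0\text{ is prime}\}.
$$
We always impose the parity hypothesis of \cite{LP}, which is equivalent to
\begin{equation}\label{parity}
\psi(c)\text{ is even and }W_0c+b_0\text{ is odd for some integer }c.
\end{equation}
By a \emph{solution} we mean a pair of distinct positive integers $x,y$ with $x+y\in\psi(\Lambda)$. There are $O(N^{1+1/k})$ solutions in $\{1,\ldots,N\}$.

\begin{Thm}[Li and Pan]\label{old}
Every finite coloring of the positive integers has a monochromatic solution.
\end{Thm}

We ask how many colors can be allowed on $\{1,\ldots,N\}$. The argument of \cite{LP}, as written, admits fewer than $\log\log\log\log N$. We know of no better bound in the literature; see \cite{BPR} for recent work with unrestricted $z$. The usual method takes the densest color in a single progression. Its modulus can absorb only the primes up to about $\log N$, so that with Weil's bound one could hope for about $(\log N)^{1/2}$ colors. Our first result gains almost a further factor $\log N$.

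\begin{Thm}\label{main}
Let $\eps>0$ and let $N$ be sufficiently large. If
$$
m\leq\frac{(\log N)^{3/2}}{(\log\log N)^{9}},
$$
then every $m$-coloring of $\{1,\ldots,N\}$ has at least $N^{1+1/k-\eps}$ monochromatic solutions.
\end{Thm}

In particular, with $m\geq2$ colors the solution in Theorem \ref{old} can be found below $\exp(O(m^{2/3}\log^6m))$.

For $k\geq2$ we also determine where this conclusion breaks down. Call $I\subseteq\F_p$ \emph{free} if $I+I$ is disjoint from $\psi(\F_p)$. The integers lying over a free set contain no solution. Given $m$ free sets in prime fields, let $Y_p$ be the union of those lying in $\F_p$, and define
$$
\Theta(m)=\sup\sum_p\frac{|Y_p|}{p},
$$
the supremum being over all choices of the $m$ sets. The next theorem says that no coloring does essentially better than those built from free sets.

\begin{Thm}\label{sharp}
Let $k\geq2$, $0<\eps<1$, and let $N$ be sufficiently large.

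{\rm(i)} If $\Theta(m)\leq(\log N)^{1-\eps}$, then every $m$-coloring of $\{1,\ldots,N\}$ has at least $N^{1+1/k-\eps}$ monochromatic solutions.

{\rm(ii)} If $\Theta(m)\geq(\log N)^{1+\eps}$, then some coloring of $\{1,\ldots,N\}$ with at most $m$ colors has at most $N^{1+1/k-\eps/21}$ monochromatic solutions.
\end{Thm}

Since $\eps$ may be decreased in (i), the count there is $N^{1+1/k-o(1)}$. We shall see that for large $m$
\begin{equation}\label{theta}
m^{1/2}/\log m\ll\Theta(m)\ll m^{2/3}.
\end{equation}
So the critical number of colors lies between $(\log N)^{3/2-o(1)}$ and $(\log N)^{2+o(1)}$, and its position depends only on a problem in finite fields. If free sets have size at most $p^{\theta+o(1)}$, then $\Theta(m)\leq m^{1/(2-\theta)+o(1)}$, and (i) allows $(\log N)^{2-\theta-\eps}$ colors. One expects $\theta=0$. For quadratic $\psi$ this is the clique problem for Paley sum graphs, which we do not solve. The exponent $2/5$ announced in \cite{Pal} for Paley cliques and their two-set analogue would give $(\log N)^{8/5-\eps}$ colors for such $\psi$. None of our theorems relies on that preprint.

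Part (ii) does not remove every monochromatic solution, and we do not determine the threshold for a single one. Under GRH it too is only a power of $\log N$ for $\psi(z)=2z^3$. Indeed, the cubes contain no solution by Euler's theorem, and by the effective Chebotarev theorem any other $x\leq N$ is a cubic non-residue modulo a prime $O(\log^2N)$. Thus $O(\log^4N)$ colors suffice. This contrasts with polynomial differences at prime arguments, for which a power saving has been announced in \cite{OAI}.

Linear polynomials behave differently.

\begin{Thm}\label{linear}
Let $k=1$ and $\eps>0$. There is $c>0$ such that, for large $N$, every coloring of $\{1,\ldots,N\}$ with at most $N^c$ colors has at least $N^{2-\eps}$ monochromatic solutions.
\end{Thm}

Li and Pan also treated colorings of the primes, under a local condition which they showed to be necessary. We reach the same ranges there.

\begin{Thm}\label{primes}
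Suppose that for every prime $p$ there is an integer $c_p$ such that $W_0c_p+b_0$ and $\psi(c_p)/2$ are $p$-adic units. Then Theorems \ref{main}, \ref{sharp} and \ref{linear} hold for colorings of the primes up to $N$.
\end{Thm}

Here is the idea. We pair each residue modulo $p$ with a random partner, so that one member $a$ of the pair has $2a\in\psi(\F_p)$. Whenever a color concentrates on some pairs, we move the measure onto these members. For a typical integer, all the colors together then disturb only about $m/\sqrt{\log N}$ primes, and an interval of length $N$ has room for almost $\log N$ of them.

This scheme was suggested by Kleitman's theorem on unions of intersecting families \cite{Kl} and by spread approximations \cite{KZ}. Weighting the primes so as to cancel zeros of $L$-functions is an idea of Green \cite{Gr}. Truncated products of modified local weights occur in \cite{Gr,FLMMR}. Lemma \ref{cnf} is Razborov's argument \cite{Ra} for Bazzi's theorem, carried over to large alphabets. Lemma \ref{level} is a variant of the level-$d$ inequality for global functions \cite{KLM}, which Green and Sawhney \cite{GS} brought to problems of this kind.

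\section{Proof of Theorem \ref{main}}

We may take $\eps$ small, in particular $\eps<1/(1000k)$. Implied constants may depend on $\psi,b_0,W_0,\eps$. Put $\ell(z)=W_0z+b_0$ and
$$
\LL=\log\log N,\qquad w=\frac{\log N}{\LL},\qquad L=\bigg\lfloor\frac{\log N}{\LL^3}\bigg\rfloor,\qquad K_*=\frac{\sqrt{\log N}}{\LL^3}.
$$
Write $e(t)=e^{2\pi it}$, write $\den\xi$ for the denominator of $\xi\in\Q/\Z$, and write $d_S$ for the product of a set $S$ of primes. Primitive Dirichlet characters are identified with characters of $\widehat\Z^\times$ and are multiplied accordingly.

Our first task is to construct a weight on $\psi(\Lambda)$. Let $A\geq10$ be large in terms of $k$, let $\vartheta>0$ be sufficiently small, and let $T=N^\vartheta$. List the zeros $\rho=\beta+i\gamma$, with $\beta\geq1/2$ and $|\gamma|\leq T$, of all $L(s,\chi)$ with $\chi$ primitive and $\cond\chi\leq T$. We use the following facts, with absolute constants $0<c_1\leq1$ and $c_2$ (see \cite[Th\'eor\`eme 14]{Bo} and \cite{TZ}). At most one listed zero has $\beta>1-c_1/\log T$. If it exists, it is a simple real zero $\beta_1$ belonging to a quadratic character $\chi_1$ of conductor $q_1$, and $1-\beta_1\gg1/q_1$. Put $\Delta=(1-\beta_1)\log T$ in that case and $\Delta=1$ otherwise. The number of other listed zeros with $\beta\geq1-\delta$ is $O(\Delta T^{c_2\delta})$. For small $\vartheta$, partial summation therefore gives
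\begin{equation}\label{zeros}
\sum_{\rho\neq\beta_1}N^{(\beta-1)/2k}\leq\Delta/100.
\end{equation}
If $q_1>T^{\eps/4A}$, replace $T$ by $T^{\eps/4A}$, which removes $\beta_1$ from the list. Whenever $\beta_1$ is absent from the list, set $\chi_1=0$ and $q_1=\Delta=1$. Then \eqref{zeros} still holds. Define $R$ and $Q$ by $Q=R^A$ and $T=Q^4$. In all cases $\log R\gg\log N$ and $q_1\leq R^\eps$. The explicit formula \cite[Chapter 19]{Da} gives, for $\cond\chi\leq T$ and $N^{1/2k}\leq X\leq X'\ll X\ll N$,
\begin{equation}\label{explicit}
\sum_{X<p\leq X'}\chi(p)\log p=\int_X^{X'}\Big(\1_{\chi=1}-\sum_\rho t^{\rho-1}\Big)dt+O\Big(\frac{X\log^2N}{T}\Big),
\end{equation}
where $\rho$ runs over the listed zeros of $L(s,\chi)$.

Let $d^*z$ be the product of the normalized Haar measures on the sets $\{z\in\Z_p:\,\ell(z)\in\Z_p^\times\}$, where $\Z_p$ denotes the $p$-adic integers. Put
$$
G(\chi,\xi)=\int\chi(\ell(z))e(\xi\psi(z))\,d^*z,\qquad G(\xi)=G(1,\xi).
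$$
Let $\sigma$ be the image of the measure $(1-\chi_1(\ell(z)))\,d^*z$ under $\psi$, and let $\hat\sigma(\xi)=\int e(\xi s)\,d\sigma(s)$.

\begin{Lem}\label{gauss}
$G(\chi,\xi)\ll\max\{\den\xi,\cond\chi\}^{-1/3k}$.
\end{Lem}
\begin{proof}
Let $q=\den\xi$. The integral vanishes unless $\cond\chi\mid W_0q$, so it suffices to prove the bound $q^{-1/3k}$. Hua's estimate \cite[Theorem 7.1]{Va} says that the mean of $e(P(z)/p^j)$ is $O_k(((p^j,b)/p^j)^{1/k})$ if $P$ has degree at most $k$ and $z^k$-coefficient $b$. Apply it to $P(z)$, and to $P(z_0+pz)$ for the excluded class $z_0$. Multiplying over $p\mid q$, we get
$$
\int e(\xi P(z))\,d^*z\ll q^{o(1)}((q,b)/q)^{1/k}.
$$
For a unit $u\equiv1\pmod{W_0}$, the map $z\mapsto uz+b_0(u-1)/W_0$ multiplies $\ell(z)$ by $u$. Averaging over such $u$,
\begin{align*}
|G(\chi,\xi)|^2&\leq\E_u\bigg|\int e\big(\xi\psi(uz+b_0(u-1)/W_0)-\xi\psi(z)\big)\,d^*z\bigg|\\
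&\ll q^{-1/k+o(1)}\,\E_u(q,u^k-1).
\end{align*}
The last average is $q^{o(1)}$, since $u^k\equiv1\pmod d$ has $d^{o(1)}$ roots.
\end{proof}

Write $\tilde f(\xi)=N^{-1}\sum_xf(x)e(-\xi x)$.

\begin{Lem}\label{weight}
There is a complex function $\nu\ll N^{1-1/k}\log N$, supported on $\psi(\Lambda)$, such that
$$
\frac1{N^2}\sum_{x,y}f(x)g(y)\nu(x+y)=\sum_{\xi\in\Xi}\hat\sigma(\xi)\tilde f(\xi)\tilde g(\xi)+O(R^{-1/6k})
$$
whenever $f,g$ are supported on $(N/2,N]$ and bounded by $1$, and $\{\den\xi\leq R\}\subseteq\Xi\subseteq\{\den\xi\leq R^2\}$.
\end{Lem}
\begin{proof}
Let $Z=N^{1/k}$ and $\Psi(t)=\psi((t-b_0)/W_0)$. Fix a smooth $\eta$ supported on $[1/2,3]$ and equal to $1$ on $[1,2]$. For $t>0$, the function $\Phi(t)=\eta(\Psi(t)/N)\Psi'(t)/N$ is supported on an interval $\mathcal I$ on which $t\asymp Z$. Consider the Banach algebra of formal sums
$$
h(n,t)=\sum_{\chi,\gamma}\chi(n)t^{i\gamma}a_{\chi,\gamma}(t),\qquad \|h\|=\sum_{\chi,\gamma}\Big(\sup_{\mathcal I}|a_{\chi,\gamma}|+\int_{\mathcal I}|a_{\chi,\gamma}'|\Big),
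$$
with $\chi$ primitive, $\gamma$ real and $a_{\chi,\gamma}$ absolutely continuous. Let $\Pi$ retain the terms with $\cond\chi\leq R$ and $|\gamma|\leq R$. Put $E=\sum_\rho\overline{\chi_\rho}(n)t^{i\gamma}t^{\beta-1}$, where $\chi_\rho$ is the character of the listed zero $\rho$, and let $E_0$ omit the term of $\beta_1$. Let $a_1(t)=(1+t^{\beta_1-1})^{-1}$ if $\chi_1\neq0$, and $a_1=1$ otherwise. By \eqref{zeros}, $\|a_1E_0\|\leq1/2$. So the equation $h=1+\Pi(ha_1E_0)$ has a solution with $\|h\|\leq2$. Then $H=(1-\chi_1)a_1h$ has bounded norm, its terms have $\cond\chi\leq R^2$ and $|\gamma|\leq R$, and
\begin{equation}\label{inverse}
\begin{split}
H(1-E)&=(1-\chi_1)h(1-a_1E_0)\\
&=(1-\chi_1)-(1-\chi_1)\big(ha_1E_0-\Pi(ha_1E_0)\big).
\end{split}
\end{equation}
Define $\nu(\Psi(p))=N\phi(W_0)H(p,p)\Phi(p)\log p$ for primes $p\in\mathcal I$ with $p\equiv b_0\pmod{W_0}$, and $\nu=0$ elsewhere. We estimate $\mathcal S(\alpha)=N^{-1}\sum_s\nu(s)e(\alpha s)$.

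Call $\alpha$ major if $\alpha=\xi+\theta$ with $\den\xi\leq Q$ and $|\theta|\leq Q/N$. For such $\alpha$ and each term of $H$, expand $\phi(W_0)\1_{n\equiv b_0\,(W_0)}\chi(n)e(\xi\Psi(n))$ in characters $\chi'$ to a modulus at most $Q^2$. The coefficient of $\chi'$ is $G(\chi\overline{\chi'},\xi)$. By \eqref{explicit} and partial summation,
$$
\mathcal S(\alpha)=\iint\big(H(1-E)\big)(\ell(z),t)\,e(\xi\psi(z)+\theta\Psi(t))\Phi(t)\,d^*z\,dt+O\Big(\frac{Q^3\log^2N}{T}\Big).
$$
Each term subtracted in the last line of \eqref{inverse} has conductor above $R^{1/2}$ or has $|\gamma|>R$. In the first case Lemma \ref{gauss} saves $R^{-1/6k}$. In the second, the $(k+1)$-st derivative of $\gamma\log t+2\pi\theta\Psi(t)$ has size $|\gamma|Z^{-k-1}$, and van der Corput's lemma saves $R^{-1/(k+1)}$. Hence
$$
\mathcal S(\alpha)=\hat\sigma(\xi)\int\Phi(t)e(\theta\Psi(t))\,dt+O(R^{-1/6k}).
$$

For other $\alpha$ we use the bound of Harman \cite[Theorem 1]{Ha}, or of Vinogradov \cite[Theorem 3.1]{Va} if $k=1$. There is $c_k>0$ such that
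$$
\sum_{p\leq X}e(P(p))\log p\ll X^{1+o(1)}(q^{-1}+X^{-1}+qX^{-k})^{c_k}
$$
if $P$ has degree $k$ and its leading coefficient is within $q^{-2}$ of a reduced fraction $a/q$. Take $X\asymp Z$ and $P(n)=\alpha\Psi(n)+jn/q'$ with $q'\ll R^2$. With $C=5/c_k$, Dirichlet's theorem gives an approximation with $q\leq N/R^C$ and error at most $R^C/qN$. If $q\leq R^C$, then $\alpha$ is major, provided that $A\geq C+10$. So $q>R^C$, and the sum is $O(ZR^{-4})$. Expanding $\1_{n\equiv b_0\,(W_0)}\chi(n)$ in additive characters costs $O(R^2)$, and partial summation costs $O(R/Z)$. Thus $\mathcal S(\alpha)\ll1/R$.

By Poisson summation, both estimates also hold with $\nu$ replaced by
$$
\nu^\sharp(s)=\eta(s/N)\sum_{\den\xi\leq Q}\hat\sigma(\xi)e(-\xi s).
$$
Parseval's identity now gives the asserted formula with the sum taken over $\den\xi\leq Q$. The terms outside $\Xi$ are negligible, by Lemma \ref{gauss} and the large sieve inequality $\sum_{\den\xi\leq Q}|\tilde f(\xi)|^2\ll1$.
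\end{proof}

Next we remove the small primes. Let $p_0$ be a large constant. For $p>p_0$, let $S_p$ consist of those $s\in\psi(\F_p)$ for which every root of $\psi(z)=s$ in $\F_p$ has $\psi'(z)\ell(z)\neq0$. This omits at most $k$ values. Put
$$
r_p(s)=\frac p{p-1}\,|\{z\in\F_p:\,\psi(z)=s\}|\,\1_{S_p}(s).
$$
By Hensel's lemma, the image of the $p$-component of $d^*z$ under $\psi$ has constant density $r_p(s)$ on $s+p\Z_p$ for $s\in S_p$. Also
\begin{equation}\label{weil}
G(a/p^j)\ll p^{-1/2}\qquad(p\nmid a,\ j\geq1).
\end{equation}
For $j=1$ this is Weil's bound, and for $j\geq2$ only the classes with $p\mid\psi'(z)$ contribute.

For each $p$ with $p\leq w$ or $p\mid q_1$, choose $z_p\in\Z_p$ with $\ell(z_p)\in\Z_p^\times$ and $\psi(z_p)\in2\Z_p$, using \eqref{parity}. For $p\leq p_0$ we take $z_p$ independent of $N$, with $\psi(z_p)$ not a critical value of $\psi$. We then fix $e_p\geq3$ so large that the preimage of $\psi(z_p)+p^{e_p}\Z_p$ is a disjoint union of balls of radius at most $p^{-3}$, each mapped onto it bijectively with constant $|\psi'|_p$. For $p>p_0$ we take $e_p=1$ and require $\psi(z_p)\bmod p\in S_p\setminus\{0\}$, which excludes $O(1)$ classes. If $\chi_1\neq0$, then $q_1\gg\log N$ and $q_1/(q_1,8)$ is squarefree, so $q_1$ has a prime factor $p>p_0$. We choose this $z_p$ so that $\chi_1$ takes the value $-1$ at $(\ell(z_p))_p$. Let
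$$
W=\prod_{p\leq w\text{ or }p\mid q_1}p^{e_p}\leq R^{2\eps},\qquad x_0\equiv\psi(z_p)/2\pmod{p^{e_p}}\quad(p\mid W).
$$
The component of $\sigma$ on $\prod_{p\mid W}\Z_p$ then has a constant density $\mathfrak S$ on the class $2x_0$ modulo $W$. The balls containing the $z_p$ show that $\mathfrak S\geq1$.

For every $p\nmid W$ fix $J_p\subseteq\{a\in\F_p:\,2a\in S_p\}$ with $|J_p|=\lfloor p/2k\rfloor$. A \emph{box} at $p$ is a set consisting of one element of $J_p$ and one of $\F_p\setminus J_p$. Let $\B_p$ be the set of boxes. Given $x$, choose for each $p\nmid W$, independently and uniformly, a box $B_p$ containing $x\bmod p$. Write $\x=(x,(B_p)_p)$ and $\x_p=(x\bmod p,B_p)$. Let $\mu$ be the law of $\x$ when $x$ has Haar measure on $\prod_{p\nmid W}\Z_p$. A direct calculation shows that under $\mu$ the box $B_p$ is uniform, and
\begin{equation}\label{flag}
\mu(x\bmod p\in J_p\mid B_p)=|J_p|/p.
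\end{equation}
A function has \emph{period} $q$, where $(q,W)=1$, if it depends only on $x\bmod q$ and on the $B_p$ with $p\mid q$.

From now on $\E$ refers to $\x$ when $x$ is uniform among the integers of $(N/2,N]$ congruent to $x_0$ modulo $W$, and $\y=(y,(B'_p)_p)$ is an independent copy. Beyond this support we use only two properties, in which $\mu^*=\mu$.
\begin{enumerate}
\item[(P1)] Each value of $x$ has probability at most $R^{5\eps}/N$.
\item[(P2)] If $F\geq0$ is a sum of functions with periods at most $R^4$, then $\frac12\int F\,d\mu^*\leq\E F\leq2\int F\,d\mu^*$.
\end{enumerate}
To check (P2), average over the boxes and expand in at most $R^8$ additive characters. Each coefficient is at most $\int F\,d\mu$ in modulus, and each non-trivial character has mean $O(R^4W/N)$. With Theorem \ref{primes} in view, we shall also allow $\mu^*$ to be the law of $\x$ when $x$ has Haar measure on $\prod_{p\nmid W}\Z_p^\times$. Put
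$$
\PP=\{p\leq(\log N)^{10}:\,p\nmid W\},\qquad\text{so that}\quad\sum_{p\in\PP}1/p\ll1.
$$
In either case the density of $\mu^*$ with respect to $\mu$ is $O(1)$ on the coordinates $p\in\PP$, and $O(\log N)$ on the coordinates $p\leq N$.

Let $H_n\subseteq L^2(\mu)$ consist of the functions of period $n$ orthogonal to all those whose period is a proper divisor of $n$. These spaces are mutually orthogonal. For a subspace $H$, let $\|f\|_H$ be the supremum of $|\E fF|$ over its unit vectors $F$. The square of this quantity is additive over orthogonal sums. If $f\geq0$ and $\E f=1$, then
\begin{equation}\label{bessel}
\|f\|_H^2\leq\sup_F\E f|F|^2,\qquad\text{whence}\quad\sum_{n\leq R^2}\|f\|_{H_n}^2\ll\|f\|_\infty\log N
\end{equation}
by (P2). The next lemma lets us replace $r_p(x+y)$ by any bounded kernel with suitable support.

\begin{Lem}\label{change}
Let $\D$ be a family of sets of primes not dividing $W$, closed under taking subsets, with $d_S\leq R^\eps$ for $S\in\D$. Let $|f|,|g|\leq R^\eps$. For $p\in\bigcup\D$ let $\Gamma_p=\Gamma_p(\x_p,\y_p)=O(1)$, and suppose that $f(\x)g(\y)\Gamma_p=0$ unless $x+y\bmod p\in S_p$. Define
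\begin{gather*}
\EE(V,q)=\E f(\x)g(\y)\prod_{p\in V}(\Gamma_p-1)\sum_{\den\xi=q}G(\xi)e(-\xi(x+y)),\\
c(V,q)=\sum_{\substack{V':\ d_{V'}\mid q\\V\cup V'\in\D}}(-1)^{|V'|},\qquad\Sigma=\sum_{V\in\D}\sum_{\substack{q\leq R\\(q,d_VW)=1}}c(V,q)\EE(V,q).
\end{gather*}
If $|\Sigma|\geq1/2$, there are at least $N^{1+1/k-\eps}$ solutions $(x,y)$ with $x$ occurring in the support of $f$ and $y$ in that of $g$.
\end{Lem}
\begin{proof}
Put $\gamma_p=\Gamma_p/r_p(x+y)$ if $x+y\in S_p$, and $\gamma_p=0$ otherwise. Let $S\in\D$ and $D=d_SW$. Fix the values of $\x_p,\y_p$ for $p\in S$, in one of at most $d_S^6$ ways, with $x+y\in S_p$ for all $p\in S$. This fixes the class $s_0$ of $x+y$ modulo $D$. Let $f_1(n)$ be $N$ times the integral of $f$ over the event that $x=n$ and the $\x_p$ have the fixed values. Define $g_1$ likewise. Both are bounded by $R^{6\eps}$.

Apply Lemma \ref{weight} to $f_1,g_1$ with $\Xi=\{\den\xi\leq R\}+D^{-1}\Z$. The coset $\xi+D^{-1}\Z$ contributes
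$$
\tilde f_1(\xi)\tilde g_1(\xi)\,D\int_{s\equiv s_0\,(D)}e(\xi s)\,d\sigma(s).
$$
At the primes dividing $D$, the density of $\sigma$ is constant on this class. So the contribution vanishes unless $\xi$ can be chosen with $(\den\xi,D)=1$. In that case $\den\xi\leq R$, and the contribution is $\mathfrak S\prod_{p\in S}r_p(s_0)\,G(\xi)\tilde f_1(\xi)\tilde g_1(\xi)$. Multiplying by $\prod_{p\in S}\gamma_p$ and summing over the fixed values, we obtain
$$
\E f(\x)g(\y)\nu(x+y)\prod_{p\in S}\gamma_p=\mathfrak S\sum_{V\subseteq S}\sum_{\substack{q\leq R\\(q,d_SW)=1}}\EE(V,q)+O(R^{19\eps-1/6k}).
$$
Now sum over $S\subseteq S'\in\D$ with the sign $(-1)^{|S'\setminus S|}$. For given $V,q,S'$, the sum over $S$ vanishes unless $S'=V\cup V'$ with $d_{V'}\mid q$. Hence
$$
\E f(\x)g(\y)\nu(x+y)\sum_{S'\in\D}\prod_{p\in S'}(\gamma_p-1)=\mathfrak S\Sigma+o(1).
$$
By (P1), one pair $(x,y)$ contributes at most $R^{15\eps}N^{-1-1/k}$ to the left side. Since $R\leq N^{1/40}$, and only $O(N^{1/k})$ contributing pairs have $x=y$, the lemma follows.
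\end{proof}

We regard kernels as operators on $L^2(\mu)$. Suppose that each $\Gamma_p$ is real and symmetric with $\Gamma_p1=1$, and that $\lambda_p$ bounds both the operator norm of the kernel $\Gamma_p-1$ and the sums in \eqref{weil}. Diagonalizing the kernels and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{term}
|\EE(V,q)|\leq\|f\|_{H_n}\|g\|_{H_n}\prod_{p\mid n}\lambda_p,\qquad n=d_Vq.
\end{equation}
If the $\Gamma_p$ depend only on the boxes, we may replace $H_n$ here by its subspace $H_{V,q}$ of functions of $(B_p)_{p\in V}$ and $x\bmod q$.

Call two boxes $B,B'\in\B_p$ \emph{joined} if $B+B'\subseteq S_p$.

\begin{Lem}\label{kernel}
Let $p\in\PP$. One can declare all but a proportion $O(1/p)$ of the boxes \emph{good}, and find a real symmetric $\Gamma_p(B,B')=O(1)$, with the following properties. We have $\Gamma_p1=1$ and $\|\Gamma_p-1\|\ll p^{-1/2}$. Two good boxes with $\Gamma_p(B,B')\neq0$ are joined. A good box does not contain $0$, and is joined to a proportion $\gg1$ of all boxes.
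\end{Lem}
\begin{proof}
By Weil's bound, the kernel $r_p(a+a')-1$ has norm $O(p^{-1/2})$ on $L^2(\F_p)$. Let $\Gamma^0(B,B')=\prod_{a\in B,\,a'\in B'}r_p(a+a')$. Telescope $\Gamma^0-1$ into four terms, each with a factor $r_p(a+a')-1$. Once the other two entries are fixed, the remaining factors are bounded functions of $a$ alone or of $a'$ alone. Therefore $\|\Gamma^0-1\|\ll p^{-1/2}$.

Call $B$ good if $0\notin B$ and $(\Gamma^01)(B)\geq3/4$. By Chebyshev's inequality this excludes a proportion $O(1/p)$. Let $\Gamma^1=\Gamma^0$ on pairs of good boxes, and $\Gamma^1=1$ on other pairs. Then $\|\Gamma^1-1\|\ll p^{-1/2}$, and $b=\Gamma^11$ is at least $1/2$ everywhere. The symmetric operator $h\mapsto bh+\Gamma^1h$ has all eigenvalues at least $1/3$. So $bh+\Gamma^1h=1-b$ has a solution with $\|h\|_2\ll p^{-1/2}$, and the equation shows that $h=O(1)$. Take $\Gamma_p(B,B')=\Gamma^1(B,B')(1+h(B)+h(B'))$.
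\end{proof}

Let $\B=\prod_{p\in\PP}\B_p$, with the uniform measure $\mu$. A \emph{cell} $C=(S,\beta)$ is the set of $B\in\B$ with $B_p=\beta_p$ for all $p\in S$. Its \emph{support} is $S$, which may be empty, and its \emph{size} is $|C|=|S|$. A function on $\B$ has an orthogonal decomposition $v=\sum_Sv_S$, where $v_S$ depends on the coordinates in $S$ and has mean zero in each of them. Put $v^{=s}=\sum_{|S|=s}v_S$, and define $v^{\leq s}$, $v^{>s}$ and the degree of $v$ accordingly. Let $v[C]$ be the average of $v$ on $C$. For a function $f(\x)$, define $f^\circ$ on $\B$ by $\int f^\circ F\,d\mu=\E fF$ for all $F$ on $\B$. Thus $f^\circ[C]=\E f\1_C/\mu(C)$.

\begin{Lem}\label{cnf}
Fix $d$. Let $F$ be the indicator of the complement of a union of $l$ cells of size at most $d$. For every $n\geq1$ there are $F^-\leq F\leq F^+$ of degree at most $2n+3d$ with $\int(F^+-F^-)\,d\mu\ll l^3e^{-cn}$, where $c=c(d)>0$.
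\end{Lem}
\begin{proof}
On the uniform Boolean cube, H\aa stad's switching lemma gives $\|F^{>n}\|_2^2\ll e^{-cn}$ for every such $F$; see \cite[\S4.4]{OD}. To transfer this, choose $B,B'\in\B$ independently and restrict $F$ to the cube $\prod_p\{B_p,B_p'\}$. Expansion in a product orthonormal basis shows that the Fourier coefficient of the restriction at $S$ has mean square $\sum_{U\supseteq S}2^{-|U|}\|F_U\|_2^2$. At least half of the subsets of $U$ have size at least $|U|/2$. So the same tail bound holds on $\B$, with a smaller $c$.

Let the cells be $C_1,\ldots,C_l$, and let $F_j$ indicate the complement of $\bigcup_{i<j}C_i$. Then $F=1-\sum_j\1_{C_j}F_j$. The function $h=1-\sum_j\1_{C_j}F_j^{\leq n}$ equals $1$ wherever $F=1$. Hence $F^+=h^2$ satisfies $F^+-F=(h-F)^2$, whose integral is $O(l^2e^{-cn})$. Finally take $F^-=1-\sum_j\1_{C_j}F_j^+$.
\end{proof}

Let $\FF$ be a family of cells of size at most a fixed $d$. Let $P(B)$ be the union of the supports of the cells of $\FF$ containing $B$. Let $\mathcal G\subseteq\B$ be the event that all boxes are good and $|P(B)|\leq L$. The \emph{tilt} of $\FF$ is
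$$
\tau(\x)=c_0\1_{\mathcal G}(B)\prod_{p\in P(B)}\frac{p}{|J_p|}\1_{J_p}(x),
$$
where $c_0>0$ is a small constant. It forces $x$ into $J_p$ at the primes of $P(B)$. The next lemma shows that it does not bias the boxes upwards.

\begin{Lem}\label{tilt}
{\rm(i)} If $F\geq0$ is a function on $\B$ of degree at most $3L$, then $\E\tau F\leq\int F\,d\mu$.

{\rm(ii)} Let $F\geq0$ be a sum of functions, each depending on at most $3L$ coordinates of $\B$ and on $x$ modulo some $q\leq R^2$ coprime to $Wd_\PP$. Then $\E\tau F\ll\log N\int F\,d\mu$.

{\rm(iii)} If $\sum_{C\in\FF}\mu(C)=o(L)$, then $\E\tau\gg1$.
\end{Lem}
\begin{proof}
Splitting according to $P=P(B)$ and the boxes at $P$, we have
$$
\tau=c_0\sum_{C=(P,\beta)}\1_CF_C\prod_{p\in P}\frac p{|J_p|}\1_{J_p}(x).
$$
Here $C$ runs over the cells of size at most $L$, with good boxes, whose support is covered by the supports of members of $\FF$ containing $C$. The function $F_C$ of the remaining boxes indicates that they are good and that no cell of $\FF$ with support not contained in $P$ occurs. Lemma \ref{cnf} applies to $F_C$ with $l=e^{O(\LL)}$. There are $e^{O(L\LL)}$ sets $P$. So for any constant $A'$, taking $n$ to be a large multiple of $L\LL$ gives $\tau^-\leq\tau\leq\tau^+$ with
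$$
\int(\tau^+-\tau^-)\,d\mu\leq e^{-A'L\LL}.
$$
Both $\tau^\pm$ are sums of functions with periods $e^{O(L\LL^2)}=N^{o(1)}$.

By (P2), $\E\tau F$ is at most $\int\tau^+F\,d\mu$ times $O(1)$ in case (i), and times $O(\log N)$ in case (ii). By \eqref{flag}, $\int\tau F\,d\mu\leq c_0\int F\,d\mu$. A non-negative function of degree at most $3L$ on $\B$ is at most $e^{O(L\LL)}$ times its mean, since this is true of its averages on cells of size at most $3L$, and hence of its components. Apply this with the coordinates outside $\PP$ fixed. For large $A'$ we get $\int(\tau^+-\tau)F\,d\mu=o(\int F\,d\mu)$. This proves (i) and (ii).

In (iii), all boxes are good with probability $\prod_{p\in\PP}(1-O(1/p))\gg1$, and $\mu(|P(B)|>L)=o(1)$ by Markov's inequality. Since good boxes avoid $0$, we have $\int\tau\,d\mu^*\geq\int\tau\,d\mu=c_0\mu(\mathcal G)\gg1$. Now apply (P2) to both terms of $\E\tau\geq\E\tau^+-\E(\tau^+-\tau^-)$.
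\end{proof}

Put $u=2\lceil\LL\rceil$. Call $v\geq0$ on $\B$ \emph{dominated in degree} $D$ if $\int vF\,d\mu\leq(\log N)^3\int F\,d\mu$ for all $F\geq0$ of degree at most $D$. Suppose that this holds with $D=su$, and that $\int v\,d\mu\leq\alpha$ with $\alpha\geq1$. H\"older's inequality then gives, for real $F$ of degree at most $s$,
\begin{equation}\label{holder}
\int vF\,d\mu\leq\alpha^{1-1/u}\Big(\int vF^u\,d\mu\Big)^{1/u}\ll\alpha\|F\|_u.
\end{equation}
We also need the following consequence of \cite[Theorem 6.20]{LT}, for independent mean-zero random vectors $Y_i$ in a Hilbert space:
\begin{equation}\label{rosenthal}
\Big\|\sum Y_i\Big\|_u\ll u\Big(\Big\|\sum Y_i\Big\|_2+\max_i\|Y_i\|_\infty\Big).
\end{equation}

\begin{Lem}\label{level}
Fix $s\geq0$ and let $1\leq\alpha\leq\kappa$. Suppose that $v$ is dominated in degree $su$, that $\int v\,d\mu\leq\alpha$, and that $v[C]\leq\kappa$ whenever $|C|\leq s$. Then $\|v^{=s}\|_2^2\ll\LL^{2s}\alpha\kappa$.
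\end{Lem}
\begin{proof}
For $C=(U,\beta)$ write $F^C=\sum_{S\supseteq U}F_S(\beta,\cdot)$. We first show by induction that every Hilbert-valued $F=F^{=s}$ satisfies
\begin{equation}\label{chaos}
\|F\|_u\ll u^s\max_C\|F^C\|_2.
\end{equation}
The case $s=0$ is trivial. Split $\PP$ at random into $s$ parts, and keep the $F_S$ for which $S$ meets every part. The expectation of the result is $s!s^{-s}F$, and no $\|F^C\|_2$ increases. So we may suppose that each $S$ meets each of $s$ fixed parts once. Condition on the boxes outside the last part, apply \eqref{rosenthal}, and take the $L^u$ norm in the conditioned boxes. The first term is the $L^u$ norm of a function of degree $s-1$ with values in an $L^2$ space. The second is the norm of a maximum of $e^{O(u)}$ functions $|F^C|$ with $|C|=1$, and so is $O(\max_{|C|=1}\|F^C\|_u)$. The induction hypothesis applies to both, and \eqref{chaos} follows.

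We prove the lemma by induction too, the case $s=0$ being clear. Let $F=v^{=s}$ and let $C=(U,\beta)$ with $1\leq|U|\leq s$. Then $F^C$ is the part of degree $s-|U|$ of a signed sum of $2^{|U|}$ functions. Each is obtained from $v$ by fixing some coordinates in $U$ at $\beta$ and averaging over the others in $U$. These functions satisfy the hypotheses with $s-|U|,\kappa,\kappa$ in place of $s,\alpha,\kappa$. Thus $\|F^C\|_2\ll u^{s-1}\kappa$. By \eqref{holder} and \eqref{chaos},
$$
\|F\|_2^2=\int vF\,d\mu\ll\alpha u^s(\|F\|_2+u^{s-1}\kappa),
$$
which gives the result.
\end{proof}

Let $U\subseteq\PP$ have bounded size. Call $f(\x)$ \emph{regular off} $U$ if $\E f=1$ and:
\begin{enumerate}
\item[(R1)] $0\leq f\leq(\log N)^3\,\bar\tau\,\1_{C_0}/\mu(C_0)$, where $\bar\tau$ is an average of tilts and $C_0$ is a cell with support contained in $U$;
\item[(R2)] $f^\circ[C]\ll K_*^{|C|}$ for all cells with $|C|\leq6$ and support disjoint from $U$.
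\end{enumerate}
By Lemma \ref{tilt}(i), the average of $f^\circ$ over the coordinates in $U$ is then dominated in degree $2L$.

\begin{Lem}\label{edge}
Let $f,g$ be regular off $U$. Suppose that $x+y\bmod p\in S_p$ for all $p\in U$ whenever $f(\x)g(\y)\neq0$. Then the conclusion of Lemma \ref{change} holds.
\end{Lem}
\begin{proof}
Let $\D$ consist of the subsets of $\PP$ of size at most $L$. Take $\Gamma_p=1$ for $p\in U$, and take $\Gamma_p$ from Lemma \ref{kernel} for the other $p\in\PP$. Since $f$ and $g$ are supported on good boxes and bounded by $e^{O(L)}$, it suffices by Lemma \ref{change} to show that $\Sigma=1+o(1)$. In \eqref{term} we have $\lambda_p\ll p^{-1/2}$, so all $\lambda_p$ are at most some $\lambda\ll w^{-1/2}$.

An integer $n$ with $\omega(n)$ prime factors arises as $d_Vq$ in at most $2^{\omega(n)}$ ways, and $|c(V,q)|\leq2^{\omega(n)}$. So by \eqref{bessel}, the terms with $\omega(n)>L$ contribute $O((4\lambda)^Le^{O(L)}\log N)=o(1)$. In the other terms, $c(V,q)$ is $0$ if $q$ has a prime factor in $\PP$, and $1$ otherwise. Also $\EE(V,q)=0$ if $V$ meets $U$.

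Consider the surviving terms. By \eqref{bessel}, (R1) and Lemma \ref{tilt}(ii), the sum of $\|f\|_{H_{V,q}}^2$ over them is $O(\log^4N)$, and likewise for $g$. If $q>1$, then $q$ has a prime factor above $(\log N)^{10}$. Such terms therefore contribute $O(1/\log N)$.

For $q=1$ we have $\|f\|_{H_{V,1}}=\|f_V^\circ\|_2$, and the sum of the squares is at most $(\log N)^3$ by Lemma \ref{tilt}(i). The terms with $|V|\geq7$ thus contribute at most $\lambda^7(\log N)^3=o(1)$. By (R2) and Lemma \ref{level}, those with $|V|=s$, $1\leq s\leq6$, contribute $O((\lambda\LL^2K_*)^s)=O(\LL^{-s/2})$. Finally $\EE(\emptyset,1)=1$.
\end{proof}

It remains to find a regular function inside one color. Let the color classes be $X_1,\ldots,X_m$. The next lemma has extra parameters for use in Section 3.

\begin{Lem}\label{iterate}
Fix $\delta>0$. Let $(\log N)^\delta\leq M\leq K\leq\log N$ and $m\leq K\LL^{-6}\log N$. Put $K_0=1$ and $K_s=KM^{s-1}$ for $s\geq1$. Let $Y_p\subseteq\F_p\setminus J_p$ satisfy $\sum_{p\in\PP}|Y_p|/p=o(L)$. Then there are a cell $C_0=(U,\beta)$ of bounded size, an average $\bar\tau$ of tilts, and a function $f$ such that
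$$
\E f=1,\qquad0\leq f\leq(\log N)^2\,\frac{\bar\tau\,\1_{C_0}}{\mu(C_0)},\qquad f^\circ[C]\leq\frac{4K_{|U|+|C|}}{K_{|U|}}
$$
for all cells with $|C|\leq7$ and support disjoint from $U$. On the support of $f$, the number $x$ has a fixed color, lies in $J_p$ for $p\in U$, and lies outside $Y_p$ for $p\in\PP$.
\end{Lem}
\begin{proof}
Let $d=\lceil2/\delta\rceil$, so that $K_d\geq(\log N)^2$. We construct tilts $\tau_1,\tau_2,\ldots$ and put
$$
v_{i,j}=\big(\1_{X_i}(x)(\tau_1+\cdots+\tau_j)\big)^\circ,\qquad v_{i,0}=0.
$$
Let $\tau_{j+1}$ be the tilt of the family $\FF_{j+1}$ formed by two kinds of cells: those of size one whose box meets $Y_p$, and those with $1\leq|C|\leq d$ and $v_{i,j}[C]\geq K_{|C|}$ for some $i$. The first kind ensures that $x\notin Y_p$ on the support of every $\tau_j$. Stop at the first $t$ for which $v_{i,t}[C_0]\geq3K_{|C_0|}$ for some $i$ and some cell $C_0=(U,\beta)$ with $0\leq|U|\leq d$.

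Suppose that we have not stopped after $j\leq(\log N)^2$ steps, and let $v=v_{i,j}$. Lemmas \ref{tilt}(i) and \ref{level} give $\|v^{=s}\|_2^2\ll\LL^{2s}K_s$ for $1\leq s\leq d$. If $C$ has support $S$, size $s$ and $v[C]\geq K_s$, then on $C$ we have
$$
v_S\geq K_s-3\cdot2^sK_{s-1}\geq K_s/2.
$$
So the measures of these cells have sum $O(\LL^{2s}/K_s)=O(\LL^2/K)$. Summing over the colors,
$$
\sum_{C\in\FF_{j+1}}\mu(C)\ll m\LL^2/K+o(L)=o(L).
$$
Hence $\E\tau_{j+1}\gg1$ by Lemma \ref{tilt}(iii). But before we stop, $\E(\tau_1+\cdots+\tau_j)=\sum_i\int v_{i,j}\,d\mu\leq3m$. Therefore the process stops at some $t\ll m=o(\log^2N)$.

By Lemma \ref{tilt}(i), one step increases the average on a cell of bounded size by at most $1$. So $v_{i,t}[C]\leq4K_{|C|}$ for $|C|\leq d$, and also for $d<|C|\leq d+7$ because $t\leq K_d$. Take the $i$ and $C_0$ at which we stopped, and let $j_0$ be the first index with $v_{i,j_0}[C_0]\geq K_{|U|}$. Then $v_{i,j_0}[C_0]\leq2K_{|U|}$, so
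$$
\1_{X_i}(x)\,\1_{C_0}\,(\tau_{j_0+1}+\cdots+\tau_t)
$$
has expectation at least $K_{|U|}\mu(C_0)$. Let $f$ be this function divided by its expectation. If $U\neq\emptyset$, then $C_0\in\FF_j$ for all $j>j_0$, which forces $x\in J_p$ for $p\in U$. The other assertions follow from the bounds just given.
\end{proof}

To prove Theorem \ref{main}, apply Lemma \ref{iterate} with $K=M=K_*$ and all $Y_p$ empty. Its hypothesis on $m$ is that of the theorem, and the function $f$ is regular off $U$. Let $f(\x)f(\y)\neq0$ and $p\in U$. Then $x$ and $y$ are both congruent to the element of $\beta_p$ in $J_p$, so $x+y\in S_p$. Lemma \ref{edge} with $g=f$ completes the proof.\qed

\section{Proof of Theorem \ref{sharp}}

We begin with \eqref{theta}. The norm bound for $r_p(a+a')-1$ shows that a free set has $O(\sqrt p)$ elements. So the primes up to $y$ contribute at most $y$ to $\Theta(m)$, and the others contribute $O(my^{-1/2})$. Take $y=m^{2/3}$. The same argument gives the bound in terms of $\theta$ stated in the introduction.

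For the lower bound we use a known argument on value sets (cf.\ \cite{Tu}). Let $p\equiv1\pmod k$ be large, let $n=(p-1)/k$, and let $r(s)$ count the roots of $\psi(z)=s$ in $\F_p$. For $0\leq j\leq n$ we have $\sum_s(r(s)-1)s^j=\sum_z\psi(z)^j$ in $\F_p$. This vanishes for $j<n$ but not for $j=n$. By Vandermonde's determinant, $r(s)\neq1$ for more than $n$ values $s$. As $r$ has mean $1$, at least half of these have $r(s)=0$. Thus $\F_p$ has at least $n/2$ free singletons. Using all such $p\leq\sqrt m$, we get $\Theta(m)\gg\sqrt m/\log m$.

We turn to (i), where we may again take $\eps$ small. By \eqref{theta}, $m\leq(\log N)^{2-\eps}$. Put
$$
K=\frac{m\LL^6}{\log N},\qquad M=(\log N)^{\eps/30},\qquad\kappa=4KM^6,\qquad K'=\frac m{(\log N)^{1-\eps/2}}.
$$
By Theorem \ref{main} we may assume that $K\geq K_*$. Note that $\kappa\LL^3=o(K')$, and that $K'=o(K_*^2)$ and $K'=o(w)$.

For each $p\in\PP$ take a maximal family of disjoint free sets of size at least $p/K'$, and let $Y_p$ be its union. Fewer than $m$ sets are taken altogether, since $m/K'>\Theta(m)$. Hence $\sum_p|Y_p|/p\leq\Theta(m)=o(L)$. A free set cannot meet $J_p$, so Lemma \ref{iterate} applies and gives $f$ and $U$. If $U\neq\emptyset$, then $f^\circ[C]\leq4M^{|C|}$ for the cells in (R2), and we finish as in Section 2. So let $U=\emptyset$. Then $f^\circ[C]\leq\kappa$ whenever $|C|\leq7$.

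Call a cell $C$ of size one \emph{heavy} if $f^\circ[C]\geq K_*$. Suppose first that $\sum\E f\1_C\leq1/2$, the sum being over heavy cells. Restrict $f$ to the complement of their union and normalize it to have expectation $1$. Since $\kappa\leq K_*^2$, the result is regular off $\emptyset$, and Lemma \ref{edge} applies. So assume that
\begin{equation}\label{heavy}
\sum_{C\text{ heavy}}\E f\1_C>1/2.
\end{equation}
For a heavy cell $C$ at the prime $p$, choose an element $a_C$ of its box such that $f\1_C\1_{x\equiv a_C\,(p)}$ has expectation at least $\frac12\E f\1_C$. Let $f_C$ be this function, normalized. Then
$$
f_C\leq\frac{2f\1_C}{K_*\mu(C)},\qquad f_C^\circ[C']\leq\frac{2\kappa}{K_*}\leq K_*
$$
for all cells $C'$ of size at most $6$ not involving $p$. So $f_C$ is regular off $\{p\}$. Also $a_C\notin Y_p$, and the box of $C$ is good.

Suppose that the heavy cells belong to at most $\LL^3$ primes. By \eqref{heavy}, those at some prime $p$ have total measure at least $1/(2\kappa\LL^3)$. A residue lies in a proportion $O(1/p)$ of the boxes, so the corresponding $a_C$ form a set $I$ with $|I|\gg p/(\kappa\LL^3)$. The graph on $I$ defined by $a+a'\in\psi(\F_p)\setminus S_p$ has at most $k$ loops, and each vertex has at most $k$ neighbors. So some $I'\subseteq I$ spans no edge or loop and has
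$$
|I'|\geq\frac{|I|-k}{k+1}\geq\frac p{K'}.
$$
As $I'$ is disjoint from $Y_p$, it is not free. Hence $a_C+a_{C'}\in S_p$ for some heavy cells $C,C'$ at $p$. Lemma \ref{edge} applies to $f_C$ and $f_{C'}$.

Otherwise take heavy cells $C_1,\ldots,C_n$ at distinct primes $p_1,\ldots,p_n$, with $n>\LL^3$. Let $E_j$ be the event $a_{C_j}+B_{p_j}\subseteq S_{p_j}$. By Lemma \ref{kernel}, $\mu(E_j)\gg1$. Say that $i$ rejects $j\neq i$ if $\E f_{C_i}\1_{E_j}<\mu(E_j)/2$. If $i$ rejects $l\geq1$ indices, let $F$ be the sum of $\mu(E_j)-\1_{E_j}$ over them. By \eqref{holder} and \eqref{rosenthal},
$$
l\ll\E f_{C_i}F\ll\|F\|_u\ll\LL\sqrt l,
$$
so $l\ll\LL^2$. Consequently there are $i\neq j$ neither of which rejects the other. After normalization, $f_{C_i}\1_{E_j}$ and $f_{C_j}\1_{E_i}$ are regular off $\{p_i,p_j\}$. On their supports $x+y$ lies in $S_{p_i}$ and in $S_{p_j}$, so Lemma \ref{edge} applies once more. All the functions used are supported on the color of $f$, and (i) is proved.

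For (ii), we may assume by \eqref{theta} that $m\leq(\log N)^5$. The free sets at primes above $(\log N)^{10}$ then contribute $O(1)$ in total. So we can choose at most $m-1$ free sets, at primes up to $(\log N)^{10}$, for which
$$
\Theta'=\sum_p|Y_p|/p\geq(\log N)^{1+\eps}-O(1).
$$
Color $x$ by the first of these sets over which it lies, and give all remaining $x$ one more color. Only this last color can contain a solution. By the large sieve \cite[Theorem 7.14]{IK}, it has $O(N/H)$ elements, where
$$
H=\sum_{\substack{q\leq\sqrt N\\q\text{ squarefree}}}\ \prod_{p\mid q}\frac{|Y_p|}{p-|Y_p|}.
$$
The $q$ with $j=\lfloor\log N/20\LL\rfloor$ prime factors give
$$
H\geq(\Theta'-j)^j/j!\geq(\log N)^{\eps j}=N^{\eps/20-o(1)}.
$$
Each $x$ occurs in $O(N^{1/k})$ solutions, and (ii) follows.\qed

\section{Proof of Theorem \ref{linear}}

We keep the notation of Section 2, with $\eps$ small. Now $S_p=\F_p\setminus\{s_p\}$ for some $s_p$. For $p\nmid aW$ we have $|G(a/p)|=1/(p-1)$, and $G(a/p^j)=0$ if $j\geq2$.

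Let $\mathcal X$ be the set of $x$ with $2x\not\equiv s_p\pmod p$ for all $p\leq R^\eps$, $p\nmid W$. Then $\mu^*(\mathcal X)\gg1/\log N$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} gives sums $F^\pm$ of functions with periods at most $R$ such that
$$
F^-\leq\1_{\mathcal X}\leq F^+,\qquad\int F^\pm\,d\mu^*=(1+O(e^{-1/\eps}))\mu^*(\mathcal X),
$$
with an absolute implied constant. Applying (P2) to $F^+$ and to $F^+-F^-$, we get $\E\1_{\mathcal X}\gg1/\log N$. Suppose that $m\leq R^{\eps/4}$. For some color $X_i$, the multiple $f$ of $\1_{X_i\cap\mathcal X}$ with $\E f=1$ then satisfies $\|f\|_\infty\ll R^{\eps/4}\log N$.

In Lemma \ref{change} take $g=f$, let $\D$ consist of all sets $S$ with $d_S\leq R^\eps$ and $(d_S,W)=1$, and put
$$
\Gamma_p=1+\1_{x\equiv y\,(p)}-\1_{x+y\equiv s_p\,(p)}.
$$
This vanishes when $x,y\in\mathcal X$ and $x+y\equiv s_p$. As an operator, $\Gamma_p-1$ is $1/p$ times the identity minus $1/p$ times a reflection. So it is positive semidefinite, annihilates constants, and has norm at most $2/p$. In particular $\EE(V,1)\geq0$, and the terms of $\Sigma$ with $q=1$ have sum at least $\EE(\emptyset,1)=1$. If $q>1$ and $d_Vq\leq R^\eps$, then $c(V,q)=0$. By \eqref{term} and \eqref{bessel}, the other terms total at most
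$$
\sum_{R^\eps<n\leq R^2}\frac{8^{\omega(n)}}{n}\|f\|_{H_n}^2\ll R^{-\eps/2}\|f\|_\infty\log N=o(1)
$$
in modulus. Thus $|\Sigma|\geq1/2$. Since $\log R\gg\log N$, the theorem follows.\qed

\section{Proof of Theorem \ref{primes}}

The coloring in Theorem \ref{sharp}(ii) may simply be restricted to the primes. For the other statements, it suffices to find a distribution satisfying (P1) and (P2) on the primes of $(N/2,N]$ in the class $x_0$ modulo $W$. Here $\mu^*$ comes from $\prod_{p\nmid W}\Z_p^\times$.

For $p\leq p_0$ choose $z_p$ close to $c_p$, so that $\psi(z_p)/2$ is a unit. For the other $p\mid W$ this is already so. Hence $(x_0,W)=1$. Give each prime $x$ in our progression a probability proportional to $\log x$.

Let $F$ be as in (P2). After averaging over the boxes, we may suppose that it depends only on $x$. Put $I=\int F\,d\mu^*$, and expand $\phi(W)\1_{x\equiv x_0\,(W)}F(x)$ in characters of $\widehat\Z^\times$. At most $R^{10}$ characters occur, all of conductor at most $R^5$. Since $F\geq0$, every coefficient has modulus at most $I$. The trivial character has coefficient $I$. If $\chi_1\neq0$, its coefficient is $\chi_1(x_0)I$, because $q_1\mid W$. So \eqref{explicit} gives
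$$
\phi(W)\sum_{\substack{N/2<p\leq N\\p\equiv x_0\,(W)}}F(p)\log p=I\bigg(\int_{N/2}^N(1-\chi_1(x_0)t^{\beta_1-1})\,dt+\mathcal R\bigg),
$$
where the term containing $\chi_1$ is omitted if $\chi_1=0$. By \eqref{zeros} and $\Delta\gg1/q_1$,
$$
|\mathcal R|\leq\Delta N/200+O(NR^{10}T^{-1}\log^2N)\leq\Delta N/100.
$$
The integral is at least $(1-e^{-\Delta})N/2\geq\Delta N/4$. Dividing by the same formula for $F=1$, we obtain (P2). That formula also shows that each prime has probability $O(W\log N/\Delta N)$, which gives (P1). The proofs in Sections 2, 3 and 4 now apply without change.\qed

\begin{thebibliography}{99}

\bibitem{BPR} V. Bergelson, H. Pan and S. Rodr\'iguez-Mart\'in, \textit{An ergodic approach to equations of the form $x+y=\lfloor\alpha(n)\rfloor$}, arXiv:2609.20727.

\bibitem{Bo} E. Bombieri, \textit{Le grand crible dans la th\'eorie analytique des nombres}, 2nd ed., Ast\'erisque \textbf{18} (1987).

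\bibitem{Pal} \textit{Breaking the square-root barrier for Paley cliques and bilinear character sums}, preprint, arXiv:2612.36673.

\bibitem{Da} H. Davenport, \textit{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{ESS} P. Erd\H os, A. S\'ark\"ozy and V. T. S\'os, \textit{On a conjecture of Roth and some related problems I}, in: Irregularities of Partitions, Springer, 1989, 47--59.

\bibitem{FLMMR} S. Fan, A. Lott, \'A. Magyar, M. Matolcsi and I. Z. Ruzsa, \textit{On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{Gr} B. Green, \textit{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. \textbf{37} (2024), 1121--1201.

\bibitem{GS} B. Green and M. Sawhney, \textit{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem{Ha} G. Harman, \textit{Trigonometric sums over primes I}, Mathematika \textbf{28} (1981), 249--254.

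\bibitem{IK} H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KLM} N. Keller, N. Lifshitz and O. Marcus, \textit{Sharp hypercontractivity for global functions}, arXiv:2307.01356.

\bibitem{KS} A. Khalfalah and E. Szemer\'edi, \textit{On the number of monochromatic solutions of $x+y=z^2$}, Combin. Probab. Comput. \textbf{15} (2006), 213--227.

\bibitem{Kl} D. J. Kleitman, \textit{Families of non-disjoint subsets}, J. Combin. Theory \textbf{1} (1966), 153--155.

\bibitem{KZ} A. Kupavskii and D. Zakharov, \textit{Spread approximations for forbidden intersections problems}, Adv. Math. \textbf{445} (2024), 109653.

\bibitem{LT} M. Ledoux and M. Talagrand, \textit{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LP} H. Li and H. Pan, \textit{Two addition theorems on polynomials of prime variables}, arXiv:0710.5344.

\bibitem{OD} R. O'Donnell, \textit{Analysis of Boolean Functions}, Cambridge Univ. Press, 2014.

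\bibitem{OAI} OpenAI, \textit{A power saving for polynomial differences at prime arguments}, preprint, 2026, github.com/openai/math.

\bibitem{Ra} A. Razborov, \textit{A simple proof of Bazzi's theorem}, ACM Trans. Comput. Theory \textbf{1} (2009), Article 3.

\bibitem{TZ} J. Thorner and A. Zaman, \textit{An explicit version of Bombieri's log-free density estimate and S\'ark\"ozy's theorem for shifted primes}, arXiv:2208.11123.

\bibitem{Tu} G. Turnwald, \textit{A new criterion for permutation polynomials}, Finite Fields Appl. \textbf{1} (1995), 64--82.

\bibitem{Va} R. C. Vaughan, \textit{The Hardy--Littlewood Method}, 2nd ed., Cambridge Univ. Press, 1997.

\end{thebibliography}

\end{document}
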